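\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Out}{Out}

\title{Self-similarity of pro-$p$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Demushkin groups, and more generally all pro-$p$ groups of elementary type, are self-similar. In particular, the Galois group of the maximal $p$-extension of any $p$-adic field is self-similar.
\end{abstract}

\maketitle

\section{Introduction}

The words over a finite alphabet $\Omega$ are the vertices of a rooted tree, in which the children of a word are obtained by appending a letter. A group $G$ is \textit{self-similar} if it has a faithful action on such a tree, transitive on $\Omega$, with the following property: for all $g\in G$ and $\omega\in\Omega$ there is $h\in G$ such that $g(\omega w)=g(\omega)h(w)$ for all words $w$ (see \cite{Ne05}).

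Noseda and Snopce \cite{NS19,NS22,NS23} began to investigate which pro-$p$ groups are self-similar. Weiss Behar and Zalaznik \cite{WZ} settled this for compact open subgroups of simple algebraic groups over $p$-adic fields, where self-similarity is equivalent to isotropy (see also \cite{LN}).

A field $k$ also gives rise to the Galois group $G_k(p)$ of its maximal $p$-extension. By \cite{NS22,NS23}, a non-trivial torsion-free $p$-adic analytic pro-$p$ group of dimension less than $p$ has the form $G_k(p)$, with $k$ containing a primitive $p$-th root of unity, exactly when all its non-trivial closed subgroups are self-similar on the $p$-ary tree. These groups are metabelian. The Galois groups of $p$-adic fields are far from analytic: they are free or Demushkin groups, and the self-similarity of such groups is among the problems raised in \cite[\S4]{NS22}.

We treat the whole class of groups of \textit{elementary type}. It is built from Demushkin groups and $\Z_p$ by free products and certain semidirect products (see \S\ref{elem}).

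\begin{Theorem}[Main theorem]\label{main}
Every pro-$p$ group of elementary type is self-similar. In particular, every Demushkin group is self-similar, and so is $G_k(p)$ for every finite extension $k$ of $\mathbb{Q}_\ell$, where $\ell=p$ is allowed.
\end{Theorem}

Efrat's elementary type conjecture predicts that $G_k(p)$ is of elementary type whenever it is finitely generated and $k$ contains a primitive $p$-th root of unity. Theorem \ref{main} thus applies to every field for which this is known, for instance to the algebraic extensions of $\mathbb{Q}$ satisfying these two conditions \cite{Ef97}. Further cases are listed in \cite[\S1]{Qu24}.

Our trees have as degree a large power of $p$. Degree $p$ is impossible for some groups of elementary type (see the end of \S\ref{free}). Whether it is possible for Demushkin groups, which is the form in which Noseda and Snopce put the question, is not decided here.

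The proof gives two further results. For the terminology in the first see \S\ref{virt}.

\begin{Theorem}\label{prod}
Let $A_1,\dots,A_r$ be finitely generated pro-$p$ groups all of whose open subgroups have a simple virtual automorphism. Then their free pro-$p$ product has the same property, and so it is self-similar.
\end{Theorem}

By \cite[\S4]{WZ}, one may take for the $A_i$ any compact open pro-$p$ subgroups of isotropic simple $p$-adic groups. The next theorem shows that pro-$p$ surface groups, like these, sit inside simple groups.

\begin{Theorem}\label{simple}
The pro-$p$ completion of the fundamental group of a closed orientable surface of genus at least $2$ is an open subgroup of a compactly generated, topologically simple, locally compact group.
\end{Theorem}

The virtual endomorphisms in \cite{WZ} come from an ambient algebraic group. So do those of arithmetic surface groups \cite{Ka12}, and the resulting actions have analytic closure. We use mapping classes of finite covers instead. Viewing these as commensurations goes back to \cite{BNS}. The closest earlier work is \cite{BELRVW}, which studies the groups of commensurations of free and free pro-$p$ groups generated by automorphisms of finite index subgroups, and considers the analogue of Theorem \ref{simple} for free pro-$p$ groups. Our key point is that the mapping class groups of two covers of degree $p$ generate that of their fibre product. To pack many mapping classes into one automorphism, we use the sparse support trick of B.~H.~Neumann and H.~Neumann \cite{NN59}.

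Section \ref{pre} collects the background. In \S\ref{covers} we prove the generation statements for covers, and in \S\ref{constr} we construct the virtual endomorphism. We apply it to Demushkin groups in \S\ref{dem} and to free products in \S\ref{free}, where Theorems \ref{main} and \ref{prod} are proved. Theorem \ref{simple} is proved in \S\ref{surf}.

\section{Preliminaries}\label{pre}

We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, and $\amalg$ for the free pro-$p$ product. Generation in a pro-$p$ group is topological.

\subsection{Virtual endomorphisms}\label{virt}

A \textit{virtual endomorphism} of $G$ is a homomorphism $\varphi:G_0\to G$ defined on a subgroup of finite index. A subgroup $N$ is \textit{$\varphi$-invariant} if $N\subseteq G_0$ and $\varphi(N)\subseteq N$. We call $\varphi$ \textit{simple} if no non-trivial normal subgroup of $G$ is $\varphi$-invariant. A group is self-similar on an alphabet of size $d$ if and only if it has a simple virtual endomorphism with $[G:G_0]=d$ (\cite[Chapter 2]{Ne05}, \cite[Proposition 2.1]{WZ}).

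A \textit{virtual automorphism} of a pro-$p$ group is a continuous isomorphism between two open subgroups. Its simplicity can be tested on closed normal subgroups. A simple virtual automorphism of an open subgroup of $G$ is also a simple virtual automorphism of $G$.

Virtual automorphisms, identified when they agree on an open subgroup, form the commensurator $\Comm(G)$. Suppose that $G$ has \textit{trivial quasi-center}, i.e. no non-trivial element centralizes an open subgroup. Then $\Comm(G)$ is a locally compact group with $G$ as an open subgroup, and conjugation by the class of $\varphi$ agrees with $\varphi$ on its domain \cite{BEW}.

\subsection{Groups of elementary type}\label{elem}

An \textit{orientation} of a pro-$p$ group $G$ is a continuous homomorphism $\theta:G\to\Z_p^\times$. A finitely generated pro-$p$ group is a \textit{Demushkin group} if $H^2(G,\F_p)\cong\F_p$ and the cup product on $H^1(G,\F_p)$ is non-degenerate. We use the following facts (\cite{La67}, \cite[I.4.5]{Se}, \cite[\S3.9, \S7.5]{NSW}).

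The only finite Demushkin group is $\Z/2$. Let $G$ be an infinite one, with $d$ generators. An open subgroup of index $n$ is a Demushkin group with $2+n(d-2)$ generators, and closed subgroups of infinite index are free. The dualizing module gives $G$ a canonical orientation $\theta$, which restricts to the canonical orientation of each open subgroup. Hence \textit{every virtual automorphism preserves $\theta$}. If $p$ is odd, or if $\theta(G)\subseteq 1+4\Z_2$, then
\begin{equation}\label{pres}
G=\langle x,t,a_1,b_1,\dots,a_g,b_g \mid x^q[x,t][a_1,b_1]\cdots[a_g,b_g]\rangle ,
\end{equation}
where $q$ is $0$ or a power of $p$ greater than $2$. For $k$ finite over $\mathbb{Q}_\ell$, the group $G_k(p)$ is a Demushkin group or a free pro-$p$ group of finite rank.

The oriented groups of \textit{elementary type} \cite{Ef98,Qu24} form the smallest class with the following properties. It contains the trivial group, $\Z_p$ with any orientation, and the Demushkin groups with their canonical orientations ($-1$ for $\Z/2$). It is closed under free pro-$p$ products. With $(G,\theta)$ it contains $\Z_p\rtimes_\theta G$, oriented through the projection to $G$.

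We call a finitely generated oriented group \textit{flexible} if each of its open subgroups has a simple virtual automorphism preserving $\theta$. It suffices that each open subgroup contains an open subgroup having one. Finite groups are flexible, since the domain may be trivial.

\subsection{Mapping class groups}

Surfaces are compact and oriented, and curves are simple and closed. A surface is \textit{one-holed} if it is connected and has one boundary circle. To \textit{cut} along a curve is to remove an open annular neighbourhood of it. We denote by $\Mod(R)$ the group of isotopy classes of orientation preserving homeomorphisms of $R$ fixing $\partial R$ pointwise, and by $t_c$ the Dehn twist along $c$. Let $R$ be connected, of genus at least $3$.

\begin{enumerate}
\item[(M1)] $\Mod(R)$ is finitely generated and perfect. It is transitive on non-separating curves, and is generated by the twists along them. Gluing a disc to a boundary circle induces a surjection of mapping class groups \cite[Chapters 1, 4, 5]{FM}.
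\item[(M2)] Suppose that $R$ lies in a larger surface, and that a curve $c$ meets $R$ in a single arc which does not separate $R$. Then the mapping class group of a regular neighbourhood of $R\cup c$ is generated by $\Mod(R)$ and $t_c$ \cite[Lemma 4.2]{CS}. The arc does not separate if it crosses a curve of $R$ exactly once, or if it joins two different boundary circles.
\item[(M3)] If $R$ has genus at least $3+n$, then any $n$ classes in $H^1(R,\F_p)$ vanish on a common one-holed subsurface of genus $3$.
\end{enumerate}

For (M3), note that on a one-holed surface a non-zero class is dual to a non-separating curve. It therefore vanishes on a one-holed subsurface whose genus is smaller by one.

\subsection{Surfaces in pro-$p$ groups}

A \textit{pair} $(Y,X)$ consists of a connected CW complex $Y$ and a subcomplex $X$, which is a connected surface whose interior $X^\circ$ is open in $Y$. The \textit{group of the pair} is the pro-$p$ completion $G$ of $\pi_1Y$. We always require it to be finitely generated with trivial quasi-center.

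An open subgroup $V\le G$ corresponds to a finite cover $Y_V$, and is the pro-$p$ completion of $\pi_1Y_V$. Let $X_V\subseteq Y_V$ be the preimage of $X$. It may be disconnected, and the genus of each component is at least that of $X$. A connected subspace \textit{lifts trivially} to a cover if every component of its preimage maps homeomorphically onto it. These components are then its \textit{lifts}.

Intersection with an oriented curve $c\subseteq X_V^\circ$ defines a class $c^*\in H^1(Y_V,\Z)$. If $c$ is non-separating and $m$ is a power of $p$, the kernel of $c^*$ modulo $m$ defines the \textit{$\Z/m$-cover along $c$}. It consists of $m$ \textit{sheets}, each a copy of $Y_V$ cut along $c$.

Mapping classes of subsurfaces of $X_V$ extend by the identity to $Y_V$. A map $Y_V\to Y_{V'}$ inducing an isomorphism $V\to V'$ defines an element of $\Comm(G)$, up to multiplication by elements of $G$. So if $G\le L\le\Comm(G)$, it makes sense to say that the map \textit{lies in $L$}. A map lies in $L$ if and only if a lift of it to finite covers does.

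\section{Passing to covers}\label{covers}

Let $(Y,X)$ be a pair with group $G$, with $X$ of genus at least $5$, and let $G\le L\le\Comm(G)$. We call an open subgroup $V\le G$ \textit{full} if $\Mod(X_V)$ lies in $L$.

\begin{Proposition}\label{step}
Let $V$ be full and let $V'$ have index $p$ in $V$. Suppose that every component of $X_V$ contains a one-holed subsurface $Z$ of genus $3$ which lifts trivially to $Y_{V'}$, and that the mapping class group of each lift of $Z$ lies in $L$. Then $V'$ is full.
\end{Proposition}

\begin{proof}
Let $V'=\ker\chi$ with $\chi\in H^1(Y_V,\F_p)$. Fix a component $K$ of $X_V$ and its subsurface $Z$. For $J\subseteq K$ write $J'$ for its preimage in $Y_{V'}$. Call a curve in $K'$ \textit{good} if its twist lies in $L$. The lifts of curves in $Z$ are good, and a mapping class lying in $L$ takes good curves to good curves.

If $\chi$ vanishes on $K$, then $K'$ consists of $p$ copies of $K$, and $\Mod(K)$ lifts. Each copy contains a good non-separating curve, and we are done by (M1). So assume $\chi|_K\ne0$. We have two sources of good curves.

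(a) \textit{If $\chi(c)\neq0$, then the curve $c'$ is good.} Indeed, $t_c^p$ lifts to $t_{c'}$.

(b) \textit{If $\chi(c)=0$ and $c$ crosses a curve $d\subseteq Z$ exactly once, then all lifts of $c$ are good.} Number the lifts so that $c^{(i)}$ meets $d^{(i)}$. The twist $t_c$ lifts to $\prod_i t_{c^{(i)}}$, which takes $d^{(i)}$ to $t_{c^{(i)}}(d^{(i)})$. The twist along $d^{(i)}$ takes this curve to $c^{(i)}$.

Write $Z$ as a regular neighbourhood of a chain $d_1,\dots,d_6$, in which consecutive curves cross once and the others are disjoint. Take an arc across $Z$ which crosses $d_1$ once and misses the other $d_j$. The complement of $Z$ in $K$ is connected and $\chi$ does not vanish on it. So the arc can be closed up outside $Z$ to a curve $c_0$ with $\chi(c_0)\ne0$. Let $K_0$ be a regular neighbourhood of $Z\cup c_0$.

The surface $K_0'$ is obtained from one lift of $Z$ by adding neighbourhoods of good curves: first $c_0'$, and then $d_1^{(i)},\dots,d_6^{(i)}$ for each of the remaining lifts of $Z$. Each of these curves meets the surface built so far in one arc, and this arc crosses an earlier curve once. By (M2), $\Mod(K_0')$ lies in $L$.

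Now $K$ is obtained from $K_0$ by attaching $1$-handles and discs one at a time. Let $J\supseteq K_0$ be an intermediate surface for which $\Mod(J')$ lies in $L$. Note that $J'$ is connected. Attaching a disc preserves this property by (M1).

Consider a $1$-handle attached to $J$. The curves $c_0$ and $d_6$ are disjoint and their union does not separate $J$. Hence the core of the handle closes up in $J$ to a curve $c$ crossing each of them exactly once. After applying a power of $t_{c_0}$, we have $\chi(c)=0$, and $c$ still crosses $d_6$ once. By (b), the $p$ lifts of $c$ are good. Each runs over one lift of the handle, and meets $J'$ in a single arc crossing a lift of $d_6$ once. Applying (M2) $p$ times shows that the property is preserved in this case too. So $\Mod(K')$ lies in $L$.
\end{proof}

\begin{Proposition}\label{square}
Let $V_1\neq V_2$ be subgroups of index $p$ in an open subgroup $V_0$. If $V_1$ and $V_2$ are full, then so is $V_1\cap V_2$.
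\end{Proposition}

\begin{proof}
By (M3), each component of $X_{V_0}$ contains a one-holed subsurface $Z$ of genus $3$ which lifts trivially to $Y_{V_1\cap V_2}$. Denote its lifts by $Z_{ij}$, where $i\in V_0/V_1$ and $j\in V_0/V_2$. For $h\in\Mod(Z)$ let $h_{ij}$ be the copy of $h$ on $Z_{ij}$.

The copy of $h$ on the $i$-th lift of $Z$ in $Y_{V_1}$ lifts to $\prod_{l} h_{il}$, so this product lies in $L$. Using $V_2$ instead, $\prod_{l} \tilde h_{lj}$ lies in $L$ for every $\tilde h\in\Mod(Z)$. The commutator of these two products is $[h,\tilde h]_{ij}$. Since $\Mod(Z)$ is perfect, every $\Mod(Z_{ij})$ lies in $L$. Every component of $X_{V_1}$ contains a lift of such a $Z$, so Proposition \ref{step} applies to $V_1\cap V_2\le V_1$.
\end{proof}

\section{The virtual endomorphism}\label{constr}

Let $(Y,X)$ be a pair with group $G$, with $X$ of genus at least $7$. The fundamental groups of the components of $Y\setminus X^\circ$ map to $G$. Let $B_1,\dots,B_s$ be the closures of their images, which are defined up to conjugacy.

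Fix three disjoint one-holed subsurfaces of $X$, of genera $1,1,4$, and non-separating curves $e_0,e_1,e_2$ in them. Let $Y_1=Y_{G_1}$ be the $\Z/p$-cover along $e_0$. The surface $X_1=X_{G_1}$ is connected. Let $b$ and $b'$ be the lifts of $e_1$ and $e_2$ to the first sheet. The construction depends on two further choices.

\begin{enumerate}
\item[(A)] An open subgroup $W\le G_1$ such that $X_W$ is connected, and $X_1$ cut along $b$ lifts trivially to $Y_W$.
\end{enumerate}
Let $\beta\subseteq X_W$ be a lift of $b'$, and let $S$ be the lift of the subsurface of genus $4$ which contains $\beta$. Put $C=Y_W\setminus S^\circ$. Let $H$ be the pro-$p$ completion of $\pi_1C$, based on $\partial S$, and let $\delta\in H$ be the class of $\partial S$.
\begin{enumerate}
\item[(B)] An automorphism $\alpha$ of $H$ fixing $\delta$. We extend it to an automorphism of $W$ by the identity on $\pi_1S$.
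\end{enumerate}

\begin{Theorem}\label{key}
There are an open subgroup $U\le W$ and an automorphism $\varphi$ of $U$ with the following property. Every $\varphi$-invariant normal subgroup of $G$ is contained in a closed normal subgroup $M$ of $G$ such that
\begin{enumerate}
\item[(i)] $M\subseteq W$ and $\alpha(M)=M$;
\item[(ii)] $M$ is generated by the conjugates of $M\cap B_1,\dots,M\cap B_s$.
\end{enumerate}
Moreover, $\varphi$ preserves every orientation of $G$ which is trivial on $\pi_1X$ and preserved by $\alpha$.
\end{Theorem}

It is convenient to realize $\alpha$ by a map. Embed $C$ in an aspherical complex $C^+$ whose fundamental group is the abstract group $H$, so that the inclusion induces the completion map. As $\alpha(\delta)=\delta$, the automorphism $\alpha$ is induced by a self-map of $C^+$ which is the identity on $\partial S$.

The group $H$ is finitely generated, by the Mayer--Vietoris sequence, so all its homomorphisms to finite $p$-groups are continuous. Hence replacing copies of $C$ by copies of $C^+$ changes neither the pro-$p$ groups nor the action of mapping classes supported outside these copies. We make this replacement wherever $\alpha$ acts. In particular, $\alpha$ acting on a copy of $C$ commutes with the maps supported outside that copy.

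\begin{proof}
\textit{Step 1: definition of $\varphi$.} Let $R$ be $X_W$ cut along $\beta$. By (M1) there are $h_1,\dots,h_n\in\Mod(R)$ whose commutators $[h_i,h_j]$ generate $\Mod(R)$. Let $m>2^{n+1}$ be a power of $p$, and let $Y_U$ be the $\Z/m$-cover of $Y_W$ along $\beta$. Each sheet contains one copy of $R$ and one copy of $C$. For $e\in\Z/m$, write $h^{(e)}$ and $\alpha^{(e)}$ for $h\in\Mod(R)$ and $\alpha$ acting on sheet $e$ only. Let $\varphi$ be an automorphism of $U$ induced by
\[
\alpha^{(1)}\,h_1^{(2)}\,h_2^{(4)}\cdots h_n^{(2^n)} .
\]
A twist along $c$ preserves any orientation $\theta$ with $\theta(c)=1$. This gives the last assertion of the theorem.

Let $L\le\Comm(G)$ be generated by $G$ and $\varphi$. Let $N$ be a $\varphi$-invariant normal subgroup of $G$, which we may take to be closed. For every open characteristic subgroup $U'$ of $U$, the map $\varphi$ is an automorphism of the finite group $U/U'$, so $\varphi(N)U'=NU'$. Therefore $\varphi(N)=N$, and $L$ normalizes $N$.

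\medskip
\textit{Step 2: $\alpha$ lies in $L$, and every $V$ with $U\le V\le G_1$ is full.} Conjugation by $W$ permutes the sheets of $Y_U$ cyclically. For distinct $i,j\ge1$, let $\varphi'$ be the conjugate of $\varphi$ obtained by shifting the sheets by $2^i-2^j$. The differences $2^u-2^v$, with $0\le u,v\le n$ and $u\ne v$, are non-zero and distinct modulo $m$. So $2^i$ is the only sheet on which both $\varphi$ and $\varphi'$ act, and in $\Out(U)$
\[
[\varphi,\varphi']=[h_i,h_j]^{(2^i)} .
\]
It follows that $h^{(e)}$ lies in $L$ for all $h\in \Mod(R)$ and all $e$. Then $\alpha^{(1)}$ lies in $L$, and so do all the $\alpha^{(e)}$. Their product is a lift of $\alpha$, so $\alpha$ lies in $L$.

Let $T$ be $X_1$ cut along $b$ and $b'$. By (A), $T$ lifts trivially to $Y_W$, and its lifts are contained in $R$. So $T$ lifts trivially to $Y_U$, and the mapping class group of each lift lies in $L$. The same then holds in $Y_V$ whenever $U\le V\le G_1$, because a mapping class of one lift of $T$ in $Y_V$ lifts to the product of its copies in $Y_U$. In particular $\Mod(T)$ lies in $L$.

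A non-trivial deck transformation $g$ of $Y_1\to Y$ lies in $L$, so $\Mod(gT)$ lies in $L$ too. The surface $gT$ contains disjoint curves $c,c'$ from the first sheet, where $c$ crosses $b$ once and misses $b'$, and $c'$ crosses $b'$ once and misses $b$. The surface $X_1$ is obtained from $T$ by adding neighbourhoods of $c$ and $c'$ and two discs. By (M2) and (M1), $G_1$ is full.

Finally, $T$ contains a one-holed subsurface of genus $3$, and every component of $X_V$ contains a lift of $T$. Applying Proposition \ref{step} along a chain of subgroups of index $p$ from $G_1$ to $V$ shows that $V$ is full.

\medskip
\textit{Step 3: definition of $M$.} A \textit{full chain} is a sequence $V_0>V_1>\dots>V_r$ of full subgroups containing $N$, each of index $p$ in the previous one. Let $\mathcal G$ be the set of last terms of full chains starting at $G_1$, and let $M$ be the intersection of the members of $\mathcal G$. Then $N\subseteq M$. By Step 2, $\mathcal G$ contains all subgroups between $U$ and $G_1$, so $M\subseteq W$. The set $\mathcal G$ is invariant under conjugation by $G$, so $M$ is normal in $G$.

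Let $(V_i)$ and $(V'_j)$ be full chains starting at $G_1$, and put $V_{ij}=V_i\cap V_j'$. For $i,j\geq 1$, the group $V_{ij}$ is the intersection of $V_{i-1,j}$ and $V_{i,j-1}$, and these have index at most $p$ in $V_{i-1,j-1}$. Either $V_{ij}$ equals one of the two, or Proposition \ref{square} applies to them. By induction, all $V_{ij}$ are full.

Thus $\mathcal G$ is closed under intersections, and if $V'\le V$ both belong to $\mathcal G$, there is a full chain from $V$ to $V'$. By compactness, every open subgroup containing $M$ contains a member of $\mathcal G$ which is normal in $G$.

\medskip
\textit{Step 4: $M$ is invariant under $\alpha$, and under $\Mod(X_V)$ for $V\in\mathcal G$.} Let $h$ be an automorphism of $V$ induced by an element of $\Mod(X_V)$. For open $V'\le V$, it lifts to a homeomorphism $Y_{V'}\to Y_{h(V')}$ which lies in $L$ and carries $X_{V'}$ onto $X_{h(V')}$. As $h(N)=N$, it follows that $h^{\pm1}$ take full chains starting at $V$ to full chains. Hence $h(M)=M$.

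Now let $W=V_0>\dots>V_r$ be a full chain. Write $S_V$ for the preimage of $S$ in $Y_V$. The map $\alpha$ lifts to a map from the cover for $V_j$ to the cover for $\alpha(V_j)$. This lift restricts to a homeomorphism $S_{V_j}\to S_{\alpha(V_j)}$, and sends the preimage of $C^+$ into the preimage of $C^+$. So it conjugates $\Mod(S_{V_j})$ to $\Mod(S_{\alpha(V_j)})$, and the latter lies in $L$.

Since $X_W$ is connected, every component of $X_{\alpha(V_{j-1})}$ contains a component of $S_{\alpha(V_{j-1})}$, of genus at least $4$. By (M3), this contains a one-holed subsurface of genus $3$ which lifts trivially to $Y_{\alpha(V_j)}$. Proposition \ref{step} now shows, by induction on $j$, that $\alpha(V_j)$ is full. It also contains $\alpha(N)=N$. The same holds for $\alpha^{-1}$, so $\alpha(M)=M$. This proves (i).

\medskip
\textit{Step 5: intersection classes vanish on $M$.} For $V\in\mathcal G$ let $E(V)\subseteq H^1(Y_V,\F_p)=H^1(V,\F_p)$ consist of the classes vanishing on $M$. By Step 4 it is invariant under $\Mod(X_V)$. Call a component $K$ of $X_V$ \textit{visible} if $c^*\in E(V)$ for every non-separating curve $c\subseteq K$. We claim that all components of $X_V$ are visible when $V\in\mathcal G$ and $V\le W$.

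First, $K$ is visible as soon as some $\xi\in E(V)$ has non-zero restriction to $K$. Indeed, non-separating curves span $H_1(K)$, so $\xi(c)\ne0$ for one of them. The formula $t_c^*\xi=\xi\pm\xi(c)c^*$ gives $c^*\in E(V)$, and $\Mod(K)$ is transitive on such curves.

The kernel of $\beta^*$ modulo $p$ lies between $U$ and $W$, so $\beta^*\in E(W)$. Hence $X_W$ is visible. Next suppose that $K\subseteq X_V$ is visible, that $V'\in\mathcal G$ has index $p$ in $V$, and that $K'$ is a component of $X_{V'}$ above $K$. The classes $c^*$ span a subspace of $H^1(K,\F_p)$ of dimension at least $2$, while the kernel of $H^1(K,\F_p)\to H^1(K',\F_p)$ has dimension at most $1$. So some element of $E(V')$ is non-zero on $K'$, and $K'$ is visible. The claim follows by induction along a full chain.

\medskip
\textit{Step 6: proof of (ii).} Suppose that (ii) fails. Then there is a non-zero continuous homomorphism $\xi:M\to\F_p$ vanishing on $M\cap B_i^g$ for all $i$ and all $g\in G$. It extends to an open subgroup, and so to some $V\in\mathcal G$ with $V\le W$.

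The groups $B_i^g$ fall into finitely many $V$-conjugacy classes. By compactness there is $V'\in\mathcal G$, normal in $G$ and contained in $V$, such that $\xi$ vanishes on $V'\cap B_i^g$ for one group in each class, and hence for all of them. This means that $\xi\in H^1(Y_{V'},\F_p)$ restricts to zero on $Y_{V'}\setminus X_{V'}^\circ$. So $\xi$ comes from
\[
H^1(Y_{V'},Y_{V'}\setminus X_{V'}^\circ;\F_p)\cong H^1(X_{V'},\partial X_{V'};\F_p)\cong H_1(X_{V'},\F_p).
\]
It is therefore a linear combination of classes $c^*$ of non-separating curves. By Step 5 it vanishes on $M$, a contradiction.
\end{proof}

\section{Demushkin case}\label{dem}

The group \eqref{pres} is the group of a surface which has been cut along one curve and reglued with degree $q-1$. Theorem \ref{key} reduces its self-similarity to finding an automorphism which moves this curve. We obtain one by successive approximation, as in the classification of Demushkin groups \cite{La67}.

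\begin{Proposition}\label{move}
Let $F$ be the free pro-$p$ group on $x,t,a,b$, and let $\lambda\in\Z_p^\times$. There is an automorphism of $F$ which fixes $D=x^\lambda x^t[a,b]$ and sends $x$ to a conjugate of $x^t[a,b]$.
\end{Proposition}

\begin{proof}
Put $y=x^t[a,b]$, so that $x^t=y[b,a]$ and $D=x^\lambda y$. Let $Q=\langle y,a,b\rangle$, with lower central series $\gamma_n$. We claim that there are $a'\in a\gamma_2$, $b'\in b^\lambda\gamma_2$ and $h\in\gamma_2$ with
\begin{equation}\label{scale}
(y[b,a])^\lambda=(y^\lambda[b',a'])^h .
\end{equation}
Modulo $\gamma_3$ we can take $a'=a$, $b'=b^\lambda$ and $h=1$. Suppose that \eqref{scale} holds modulo $\gamma_{n+1}$, where $n\ge2$. Replacing $a',b',h$ by $a'u,b'v,hw$, with $u,v,w\in\gamma_n$, multiplies the right-hand side by $[v,a'][b',u][y^\lambda,w]$ modulo $\gamma_{n+2}$. Since $a',b',y^\lambda$ generate $Q$, these products exhaust $\gamma_{n+1}/\gamma_{n+2}$. So \eqref{scale} can be solved modulo $\gamma_{n+2}$, and the claim follows in the limit.

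Put $z=ht^{-1}$. By \eqref{scale} we have $x^\lambda=(y^\lambda[b',a'])^z$. Therefore
\[
D=(y^z)^\lambda\,[b'^{\,z},a'^{\,z}]\,y=(y^z)^\lambda\,(y^z)^{z^{-1}}\,[b'^{\,zy},a'^{\,zy}].
\]
Thus the endomorphism $x\mapsto y^z$, $t\mapsto z^{-1}$, $a\mapsto b'^{\,zy}$, $b\mapsto a'^{\,zy}$ fixes $D$. Modulo the Frattini subgroup these four images are $x,t,b^\lambda,a$, so it is an automorphism.
\end{proof}

\begin{Proposition}\label{demflex}
A Demushkin group with at least three generators is flexible.
\end{Proposition}

\begin{proof}
Every open subgroup contains an open subgroup $G$ with presentation \eqref{pres} and $g\ge7$. By \S\ref{elem}, it suffices to find a simple virtual automorphism of $G$. Two-generated subgroups of $G$ have infinite index and so are free. Hence the centralizer of a non-trivial element is procyclic, and $G$ has trivial quasi-center.

Put $\lambda=q-1\in\Z_p^\times$. The relator is $x^\lambda x^t[a_1,b_1]\cdots[a_g,b_g]$. Let $X$ be a surface of genus $g$ with two boundary circles. Join these to one further circle, representing $x$, by the mapping cylinders of maps of degrees $\lambda$ and $1$. We obtain a pair $(Y,X)$ with group $G$. Here $Y\setminus X^\circ$ is connected and $B_1=\langle x\rangle$.

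Let $C_0$ be the union of $Y\setminus X^\circ$ with a subsurface of $X$ of genus one, bounded by $\partial X$ and one more circle. We choose it so that $\pi_1C_0$ is free on $x,t,a_1,b_1$ and the extra circle represents $x^\lambda x^t[a_1,b_1]$. Choose the three subsurfaces of \S\ref{constr} away from $C_0$, and take $W=G_1$. Then $C_0$ lifts trivially to $Y_W$. Let $\alpha$ act by the automorphism of Proposition \ref{move} on one lift of $C_0$, and by the identity elsewhere. This gives data (A) and (B), and $\alpha$ sends a conjugate of $x$ to a conjugate of $x^t[a_1,b_1]$.

Let $\varphi$ and $M$ be as in Theorem \ref{key}. Define $\pi$ from $G$ to the free pro-$p$ group on $a,b$ by sending $a_1,b_2$ to $a$, sending $b_1,a_2$ to $b$, and killing the other generators. By (ii), $\pi(M)=1$. If $x^\nu\in M$ with $\nu\in\Z_p$, then $(x^t[a_1,b_1])^\nu\in M$ by (i). Applying $\pi$ gives $[a,b]^\nu=1$, so $\nu=0$. Hence $M\cap B_1=1$, and $M=1$ by (ii). Thus $\varphi$ is simple.
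\end{proof}

\section{Free product case}\label{free}

\begin{Proposition}\label{freeflex}
Let $A$ and $A^*$ be non-trivial oriented pro-$p$ groups, each of which is flexible or isomorphic to $\Z_p$. Then $A\amalg A^*$ is flexible.
\end{Proposition}

\begin{proof}
If both groups have order $2$, the product has an open subgroup $\Z_2$ on which $\theta$ is trivial. Division by $2$ is then a simple virtual automorphism of each of its open subgroups. We exclude this case from now on.

Let $G$ be an open normal subgroup of index $n$, and let $m,m^*$ be the orders of the images of $A,A^*$ in the quotient. By the Kurosh theorem \cite[\S9.1]{RZ}, $G$ is a free product of finitely many conjugates of open subgroups of $A$ and $A^*$, and of a free pro-$p$ group of rank $1+n(1-1/m-1/m^*)$. This rank tends to infinity as $G$ shrinks. Closed subgroups of $\Z_p^\times$ are $2$-generated, so the free factor has a basis all but two of whose elements lie in $\ker\theta$. Hence every open subgroup of $A\amalg A^*$ contains an open subgroup
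\[
G=A_1\amalg\dots\amalg A_r\amalg F
\]
of the following kind. The group $F$ is free of rank $14$ and $\theta(F)=1$. Each $A_i$ is either isomorphic to $\Z_p$, or comes with a simple virtual automorphism $f_i:A_i'\to A_i''$ preserving $\theta$. We call the former factors \textit{cyclic}. It suffices to find a simple virtual automorphism of $G$ preserving $\theta$. The centralizer of a non-trivial element of a free factor lies in that factor \cite[Theorem 9.1.12]{RZ}, so $G$ has trivial quasi-center.

Let $\Sigma$ be a one-holed surface of genus $7$. Form $Y$ by attaching, at distinct interior points of $\Sigma$, aspherical complexes whose fundamental groups are the abstract groups $A_i$. Let $X$ be $\Sigma$ with small open discs around these points removed. Then $(Y,X)$ is a pair with group $G$. The groups $B_j$ are the $A_i$ and the procyclic group generated by $\partial\Sigma$. Choose the three subsurfaces of \S\ref{constr}, and a one-holed torus in $X$ disjoint from them.

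The group $G_1$ is the free product of $p$ conjugates of each $A_i$ and the pro-$p$ group of the preimage $\Sigma_1$ of $\Sigma$. Let $l>1$ be a power of $p$ which is at least $[A_i:A_i']+[A_i:A_i'']$ for all non-cyclic factors. Let $P$ be a Sylow $p$-subgroup of the symmetric group on $l$ points which contains an $l$-cycle $\tau$. Define $G_1\to P$ as follows.
\begin{itemize}
\item A loop $\gamma$ in $\Sigma_1$ maps to $\tau^{b^*(\gamma)}$.
\item One conjugate of each non-cyclic $A_i$ acts with $A_i/A_i'$ and $A_i/A_i''$ as two of its orbits, and fixes the other points. By Sylow's theorem this can be done inside $P$.
\item All other factors act trivially.
\end{itemize}
A point stabilizer $W$ satisfies (A).

The space $Y_W$ is a connected surface $\Sigma_W$ with $pl\geq2$ boundary circles, to which covers of the aspherical complexes are attached, each at finitely many points. So $H$ is the free product of the groups of these covers and a free pro-$p$ group. The former include conjugates of $A_i'$ and of $A_i''$ for each non-cyclic factor, and a conjugate $\langle z_i\rangle$ of each cyclic factor. The free group has a basis containing $\delta$, a loop $u$ around one boundary circle of $\Sigma_W$, and a lift $w$ of a non-separating loop in the extra torus.

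Let $\alpha$ interchange the chosen conjugates of $A_i'$ and $A_i''$ by means of $f_i$ and $f_i^{-1}$. Let it send $u\mapsto uw$ and $z_i\mapsto z_iw$, and fix the remaining factors and basis elements. This is an automorphism of $H$ which fixes $\delta$ and preserves $\theta$. Let $\varphi$ and $M$ be as in Theorem \ref{key}. Then $\varphi$ preserves $\theta$.

Let $A_i$ be non-cyclic. As $M$ is normal in $G$ and lies in $W$, the normal subgroup $M\cap A_i$ of $A_i$ lies in $A_i'$. By (i) it is $f_i$-invariant, so it is trivial.

By (ii), $M$ maps trivially to the quotient of $G$ by the normal closure of all the $B_j$. This quotient is the pro-$p$ group of a closed surface, and $w$ has infinite order in it. Let $z$ be $u$ or one of the $z_i$. If $z^\nu\in M$, then $(zw)^\nu\in M$ by (i). So $w^\nu$ is trivial in the quotient, and $\nu=0$. Thus $M$ meets every $B_j$ trivially, and $M=1$ by (ii).
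\end{proof}

\begin{Proposition}\label{semi}
If $(G,\theta)$ is flexible or $G\cong\Z_p$, then $\Z_p\rtimes_\theta G$ is flexible.
\end{Proposition}

\begin{proof}
Every open subgroup contains one of the form $p^j\Z_p\rtimes G_0\cong\Z_p\rtimes_\theta G_0$, with $G_0$ open in $G$. So it suffices to find a virtual automorphism of the whole group. If $G\cong\Z_p$ and $\theta$ is not injective, then $\theta$ is trivial on an open subgroup and $G$ is flexible. Hence there are two cases: either $G$ has a simple virtual automorphism $f$ preserving $\theta$, or $\theta$ is injective, and then we let $f$ be the identity.

The map $(pz,g)\mapsto(z,f(g))$ is a virtual automorphism preserving $\theta$. Let $N$ be an invariant normal subgroup. Then $N\cap\Z_p$ is closed under division by $p$, so it is trivial. In the first case, the image of $N$ in $G$ is normal and $f$-invariant. In the second case, $N$ centralizes $\Z_p$, so its image lies in $\ker\theta$. In both cases the image is trivial, and $N=1$.
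\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{prod}]
All Demushkin groups are flexible. This is clear for $\Z/2$, and for three or more generators it is Proposition \ref{demflex}. For two generators, \eqref{pres} shows that every open subgroup contains an open subgroup $\Z_p\rtimes\Z_p$. This has a simple virtual automorphism by Proposition \ref{semi}, and the canonical orientation is automatically preserved.

By Propositions \ref{freeflex} and \ref{semi} and induction, every group of elementary type is flexible or isomorphic to $\Z_p$. Since division by $p$ is a simple virtual automorphism of $\Z_p$, Theorem \ref{main} follows. Theorem \ref{prod} is Proposition \ref{freeflex} with trivial orientations.
\end{proof}

\begin{Remark}
The group $G=\Z_p\times F$, with $F$ free of finite rank at least $2$, is of elementary type but is not self-similar on the $p$-ary tree. Indeed, let $\varphi:G_0\to G$ have index $p$. If $\Z_p\not\subseteq G_0$, then $[G,G]=[G_0,G_0]$ is invariant. If $\Z_p\subseteq G_0$, then either $\Z_p$ is invariant, or $\varphi(G_0)$ centralizes a non-central element. In the last case $\varphi(G_0)$ is abelian, and $[G_0,G_0]$ is invariant.
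\end{Remark}

\section{Surface case}\label{surf}

For a closed surface there is no complement to deal with, and the results of \S\ref{covers} apply to all covers at once.

\begin{proof}[Proof of Theorem \ref{simple}]
Let $Y=X$ be the surface and $G$ its pro-$p$ group. This is a Demushkin group with at least four generators, so it has trivial quasi-center. Choose an open normal subgroup $G_0$ such that $Y_{G_0}$ has genus at least $5$, and a subgroup $G_1$ of index $p$ in $G_0$. Let $L\le\Comm(G)$ be generated by $G$ and the automorphisms induced by $\Mod(Y_{G_0})$ and $\Mod(Y_{G_1})$. Then $G$ is open in $L$, and $L$ is compactly generated by (M1).

We claim that every open $V\le G_0$ is full. The group $\Mod(Y_V)$ acts on $V/\Phi(V)=H_1(Y_V,\F_p)$ through the whole symplectic group \cite[Chapter 6]{FM}, so it is transitive on the subgroups of index $p$. Hence, if $V$ is full and one of its subgroups of index $p$ is full, then all of them are. This situation holds for $G_0$. By Proposition \ref{square} it passes from $V$ to each subgroup of index $p$, which proves the claim.

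Let $M\ne1$ be a closed normal subgroup of $L$. If $M\cap G_0=1$, then $M$ is discrete, so each of its elements centralizes an open subgroup and is trivial in $\Comm(G)$. Hence $M\cap G_0\neq1$. For open $V\le G_0$, the image of $M\cap V$ in $V/\Phi(V)$ is invariant under $\Mod(Y_V)$. So either $M\cap V\subseteq\Phi(V)$ or $V\subseteq M$. The second alternative holds for some term of the Frattini series of $G_0$. It passes from $V$ to any $V'\le G_0$ containing $V$ with index $p$, because $V\not\subseteq\Phi(V')$. Therefore $G_0\subseteq M$.

By (M3), choose a one-holed subsurface $Z\subseteq Y_{G_0}$ of genus $3$ which lifts trivially to $Y_{G_1}$. The mapping class groups of two different lifts commute, and are conjugate under $G_0$. Their images in $L/M$ thus coincide and are abelian, hence trivial by (M1). These groups contain twists along non-separating curves, so $\Mod(Y_{G_1})$ has trivial image. A twist along a non-separating curve of $Z$ lifts to $Y_{G_1}$, so $\Mod(Y_{G_0})$ has trivial image as well. The latter group contains the deck transformations, which represent all of $G/G_0$. Hence $M=L$.
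\end{proof}

\end{document}
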